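# Unlimited suppression of dipole-dipole frequency shifts in multilevel atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dipolar frequency shift of a strontium clock can be reduced by about two orders of magnitude by interrogating its weakest hyperfine transition. We show that the same level structure permits a reduction by an arbitrarily large factor. The Ramsey superposition is stored in two sublevels that no dipole transition connects, and the levels fed by spontaneous emission are emptied at a rate $\kappa$. We prove that the shift then falls as $1/\kappa$ for any geometry and any dark time, and we obtain its leading term with an explicit error bound. The protocol uses only global controls, preserves the contrast, and applies to entangled states. With no field applied during the dark time, a suitable initial population of the same levels turns the shift from linear to cubic in time, again for any geometry.

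*Introduction.—* Optical clocks gain precision by interrogating many atoms at once [1]. These atoms exchange photons, which displaces the Ramsey fringe by an amount that depends on their positions [2]. The effect has been resolved in a three-dimensional $^{87}$Sr lattice, where it was evaluated at the $10^{-19}$ level [3].

Known countermeasures include a $\pi/2$ pulse, which removes the shift at zeroth order in the dark time, and the design of special geometries [2,4]. Site-dependent phases can also protect against collective decay [5]. Cidrim *et al.* [6] found a remedy in the internal structure. The leading shift is proportional to the squared Clebsch-Gordan coefficient (CGC) of the interrogated transition, which varies by a factor of 81 among the $\pi$ transitions of $^{87}$Sr. This gain is fixed by the atom. Their short-time expansion also contains a term due to the other decay channels, which a small CGC does not suppress.

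Here we remove both limitations. We interrogate a pair of levels whose CGC vanishes and show that the dipolar phase is then controlled by the number of atoms that have already decayed. These atoms can be pumped away without disturbing the superposition, which makes the shift arbitrarily small. Our bounds follow from the many-body master equation with no mean-field, cumulant, or short-time approximation. We also give two protocols that need no pump.

Widely separated sublevels were suggested by Ma *et al.* [7] for a different purpose, the conversion of decay into detectable erasure errors [8]. Fast damping of a dipole is known to quench superfluorescence [9] and to suppress resonant dipolar forces through the Zeno effect [10]. Our contribution is to combine these two ideas to eliminate the clock shift, and to prove many-body bounds on what remains.

*Multilevel coupled dipole model.—* We use the master equation of Refs. [6,11] for $N$ atoms at arbitrary fixed, distinct positions. Each atom has ground sublevels $g_m$ and excited sublevels $e_n$, and every $e_n$ decays at the total rate $\Gamma$.

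We begin with the strong-field limit of Ref. [6], in which clocks normally operate. Zeeman shifts then allow a transition on one atom to couple only to the same transition on another. Arbitrary fields are treated later.

Suppose that $e_\beta$ is the only excited level populated initially. This remains true at all times, and only the transitions from $e_\beta$ to $g_m$ with $|m-\beta|\le1$ take part. We call these $g_m$ the *product levels*, and sums over $m$ run over them. The operator $h_{im}=|e_\beta\rangle\langle g_m|_i$ annihilates a decay product on atom $i$.

We add a pump that transfers each product level, at a rate $\kappa$, to an uncoupled level $r$. The latter may represent loss from the trap. With $\hbar=1$,

$$
\begin{aligned}
\dot\rho={}&\sum_{m,i,j}\Big(i\Delta^{ij}_m[h_{im}h^\dagger_{jm},\rho]+\Gamma^{ij}_m\big(2h^\dagger_{jm}\rho h_{im}-\{h_{im}h^\dagger_{jm},\rho\}\big)\Big)\\
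&+\kappa\sum_{m,i}\mathcal D\big[|r\rangle\langle g_m|_i\big]\rho ,
\end{aligned}\tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. Let $c_m$ be the squared CGC of $e_\beta\to g_m$, so that $\sum_mc_m=1$. Then $\Delta_m^{ii}=0$ and $\Gamma_m^{ii}=c_m\Gamma/2$, while for $i\ne j$

$$
\Delta_m^{ij}+i\Gamma_m^{ij}=\frac{3c_m\Gamma}{4}\frac{e^{ix}}{x^3}\Big[x^2+ix-1-(x^2+3ix-3)\,|\hat{\mathbf r}_{ij}\cdot\mathbf e_{\beta-m}|^2\Big].\tag{2}
$$

Here $x=k_0r_{ij}$, $k_0=2\pi/\lambda$ is the transition wavenumber, and $\mathbf e_q$ is a spherical polarization vector.

Let $\mathcal G_m$ be the symmetric $N\times N$ matrix with zero diagonal and off-diagonal entries $\mathcal G^{ij}_m=\Gamma_m^{ij}+i\Delta_m^{ij}$. We measure the interaction strength by the spectral norm and by the largest row sum,

$$
\Lambda=\max_m\|\mathcal G_m\|,\qquad J=\max_i\sum_{m,j}|\mathcal G_m^{ij}|,\qquad \Lambda\le J .\tag{3}
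$$

*Ramsey spectroscopy with a forbidden pair.—* We choose clock levels $g_\alpha$ and $e_\beta$ with $|\alpha-\beta|\ge2$, so that $g_\alpha$ is not a product level. The standard initial state has every atom in $\cos(\theta/2)|g_\alpha\rangle+\sin(\theta/2)|e_\beta\rangle$.

This state can be prepared with global pulses, which we take to be ideal and instantaneous, as in Ref. [6]. In $^{87}$Sr, for example, one applies a pulse of area $\theta$ on $g_{-9/2}\to e_{-7/2}$, followed by two $\pi$ pulses along $e_{-7/2}\to g_{-5/2}\to e_{-5/2}$. The transfer is reversed for readout. Since $g_\alpha$ does not appear in Eq. (1), the laser phases can be absorbed into $|g_\alpha\rangle_i$. The shift is therefore independent of the laser direction.

With $a_i=|e_\beta\rangle\langle g_\alpha|_i$ and $S=\sum_ia_i$, the normalized signal and the frequency shift are

$$
s(t)=e^{\Gamma t/2}\frac{\langle S\rangle_t}{\langle S\rangle_0},\qquad \delta(t)=\frac{\arg s(t)}{2\pi t}.\tag{4}
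$$

Independent atoms have $s(t)=1$.

A vanishing CGC is not enough by itself. Define $w_{ij}=2\sum_m\Gamma_m^{ij}\mathcal G_m^{ij}$ and $\bar w=N^{-1}\sum_{i,j}w_{ij}$. Without the pump, the standard state gives

$$
\delta(t)=-\frac{\sin^2(\theta/2)\,Q}{4\pi}\,t+O(t^2),\qquad Q=\operatorname{Im}\bar w=\frac2N\sum_{m,\,i\ne j}\Gamma_m^{ij}\Delta_m^{ij}.\tag{5}
$$

This is the strong-field result of Ref. [6] evaluated at zero CGC. It is the residual shift that we must eliminate.

*Suppression of the frequency shift.—* Consider any initial state of the two clock levels with $\langle S\rangle_0\ne0$. It may be mixed or entangled. Let $N_0$ be its mean number of excited atoms, and let $\eta=N_0/|\langle S\rangle_0|$. For the standard state, $\eta=\tan(\theta/2)$.

Let $n(t)$ be the mean number of atoms in the product levels. For a forbidden pair, every interaction term in the equation for $S$ annihilates one decay product and creates another. This leads to

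$$
\Big|\frac{d\langle S\rangle}{dt}+\frac\Gamma2\langle S\rangle\Big|\le\Lambda\,n(t).\tag{6}
$$

This and all following bounds are derived in the Supplemental Material.

The pump keeps $n$ small once it is faster than the collective gain. If $\kappa_*\equiv\kappa-2\Lambda-\Gamma\ge4\Gamma$, then

$$
n(t)\le\frac{\Gamma}{\kappa_*}N_0\,e^{-3\Gamma t/4}.\tag{7}
$$

Combining the two inequalities gives our main result. For $\kappa_*>4\max(\Gamma,\eta\Lambda)$ and all $t>0$,

$$
|s(t)-1|\le\frac{\eta\Lambda}{\kappa_*}\min(\Gamma t,4),\qquad |\delta(t)|\le\frac{\eta\Lambda\Gamma}{4\kappa_*}.\tag{8}
$$

The shift and the collective change of contrast thus vanish as $\kappa$ grows, uniformly in the dark time. No parameter needs fine tuning, and only an upper bound on $\Lambda$ must be known. The forbidden pair is essential: for an allowed transition, $g_\alpha$ is itself a product level, and emptying it destroys the fringe.

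We can also identify the leading residual. Under the same condition on $\kappa_*$, the standard state obeys

$$
\big|s(t)-1+\sin^2(\theta/2)\,\bar w\,\Phi(t)\big|\le\frac{5\eta\Lambda(\Lambda\Gamma+w_{\max})}{\kappa_*^2}\,t ,\tag{9}
$$

where $w_{\max}=\max_i\sum_j|w_{ij}|$ and

$$
\Phi(t)=\int_0^t\!dt_2\int_0^{t_2}\!dt_1\,e^{-\kappa(t_2-t_1)-\Gamma t_1}\le \frac t\kappa .
$$

At any fixed dark time, therefore,

$$
\delta(t)=-\frac{\sin^2(\theta/2)\,Q}{2\pi\kappa}\,\frac{1-e^{-\Gamma t}}{\Gamma t}+O(\kappa^{-2}).\tag{10}
$$

The $1/\kappa$ law is thus sharp whenever $Q\neq0$. For $\kappa^{-1}\ll t\ll\Gamma^{-1}$, the leading term is that of Eq. (5) multiplied by $2/(\kappa t)$.

The pump need not be continuous. If instantaneous pulses empty the product levels at intervals $\tau$, then

$$
|s(t)-1|\le\tfrac12\,\eta\Lambda\Gamma\tau t\;e^{2\Lambda\tau+\Gamma t/2}.\tag{11}
$$

*Local shifts and correlations.—* The suppression does not rely on a cancellation between different parts of the array. Let $O$ act on $K$ atoms and commute with each atom's projector onto the product levels. This includes every operator built from the two clock levels. For $\kappa>2J$,

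$$
\big|\langle O\rangle_t-\langle O\rangle_t^{\rm ind}\big|\le\frac{4KJ\,\Gamma t}{\kappa-2J}\,\|O\|,\tag{12}
$$

where "ind" denotes independent atoms in the same initial state.

The case $K=1$ shows that every local shift vanishes as $1/\kappa$. The case $K=2$ shows that projection noise and spin squeezing approach their noninteracting values. The gain in accuracy therefore costs no precision relative to independent atoms.

*Role of magnetic fields.—* At weak fields, an atom in $g_\alpha$ can absorb light emitted from $e_\beta$, and Eq. (1) must be replaced by the full multilevel equation of Ref. [6]. The suppression survives if the pump empties every ground level other than $g_\alpha$. For any uniform field along the quantization axis, including zero,

$$
|s(t)-1|\le C\,\frac{N}{|\langle S\rangle_0|}\,e^{\Gamma t/2}\,\frac{J_0^2\,t\,(1+J_0t)}{\kappa}.\tag{13}
$$

Here the single-atom Zeeman phase is removed from $s$, and $J_0=\Gamma+\max_i\sum_{j\ne i}\|\mathbf G_{ij}\|$, with $\mathbf G_{ij}$ the Green's tensor of Ref. [6]. The constant $C$ depends only on the number of sublevels.

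*Suppression without a pump.—* We now return to strong fields and set $\kappa=0$, so that nothing is applied during the dark time. Two improvements remain available.

First, the readout can check whether any atom occupies a product level. Conditioned on finding none, the state is exactly that of independent atoms, and the dipolar shift is zero. For the standard state, this outcome has probability at least $e^{-N\Gamma t\sin^2(\theta/2)}$. The method suits small tweezer arrays.

Second, the shift can be reduced without discarding data. The term in Eq. (5) arises because each decay channel of the surrounding atoms is inverted. It can be cancelled by filling the product levels in advance. We prepare every atom in

$$
\rho_1=|\psi\rangle\langle\psi|+\sum_m\nu_m|g_m\rangle\langle g_m|,\qquad \nu_m=p\Big[1-\frac{(1+c_m)\Gamma t}{3}\Big],\tag{14}
$$

where $|\psi\rangle=\sqrt{1-p-\sum_m\nu_m}\,|g_\alpha\rangle+\sqrt p\,|e_\beta\rangle$ and $t\le\Gamma^{-1}$ is the intended dark time. These populations do not depend on the geometry. They give

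$$
|\operatorname{Im}s(t)|\le\frac{2e^{\Gamma t/2}}{|\langle a_i\rangle_0|}\,\big[4(J+\Gamma)t\big]^4,\qquad\text{so that}\qquad\delta(t)=O(t^3).\tag{15}
$$

Both orders computed in Ref. [6] vanish, and so does the next one. The same is true of each local shift. For $\beta=\pm9/2$ in $^{87}$Sr and $p=1/6$, the short-time contrast is $1/\sqrt3$ of its usual value. Unlike Eq. (8), this is a short-time result, and the bound is informative only for $(J+\Gamma)t\ll1$.

*Application to strontium.—* Take $\Gamma=2\pi\times1.35$ mHz [3], a cubic lattice of spacing $7\lambda/12$, and $\theta=\pi/2$. Allow any arrangement of up to $21^3=9261$ atoms on distinct sites, about the number used in Ref. [3]. For $\kappa=10^3\,{\rm s}^{-1}$, Eqs. (8) and (9) guarantee

$$
|\delta(t)|<0.1\ \mu{\rm Hz}\quad\text{for all }t .\tag{16}
$$

This is a fractional shift below $3\times10^{-22}$ for every filling pattern and laser direction, including the Bragg angles at which the conventional shift is enhanced [2,3].

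Equation (16) bounds the dipolar shift within the model of Eq. (1), which omits atomic motion, lattice-induced scattering, and light shifts from the pump. The last of these is a single-atom effect, but it can be much larger than Eq. (16) and must be removed separately.

The pulsed protocol offers a way to do so. Two sequences with different dark times and the same number of identical clearing pulses acquire the same pulse-induced phase. It cancels in their difference, as in auto-balanced Ramsey spectroscopy [12]. A clearing pulse could use the steps of the hyperfine-resolved readout of Ref. [7]: shelve $g_\alpha$, expel the remaining ground-state atoms, and restore $g_\alpha$.

*Conclusion.—* A forbidden pair of sublevels separates the coherence that keeps time from the dipoles that interact. Damping those dipoles then removes the global shift, the local shifts, and the collective decoherence together. The fixed suppression factor set by the CGCs is replaced by one that grows without bound with the pump rate, with guarantees that hold for any array and any dark time.

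---

# Supplemental Material

## Equations of motion

Equation (1) gives $d\langle O\rangle/dt=\langle(\mathcal L_0+\mathcal V)O\rangle$. Here $\mathcal L_0$ describes independent decay and pumping, and

$$
\mathcal VO=\sum_{m,\,i\ne j}\Big(\mathcal G_m^{ij}\,h_{jm}[O,h^\dagger_{im}]+\mathcal G_m^{ij*}\,[h_{im},O]\,h^\dagger_{jm}\Big).\tag{S1}
$$

On a single atom, define

$$
b_m=|g_\alpha\rangle\langle g_m|,\qquad \hat p=|e_\beta\rangle\langle e_\beta|,\qquad \hat n_m=|g_m\rangle\langle g_m|=h_m^\dagger h_m=b_m^\dagger b_m .
$$

Because $g_\alpha$ is not a product level,

$$
\begin{gathered}
[a,h_m^\dagger]=-b_m^\dagger,\qquad [h_{m'},b_m^\dagger]=\delta_{mm'}a,\\
[h_m,a]=[b_m^\dagger,h_{m'}^\dagger]=[h_m,h_{m'}]=0,\\
Z^{mm'}\equiv[h_m,h^\dagger_{m'}]=\delta_{mm'}\hat p-|g_{m'}\rangle\langle g_m| .
\end{gathered}\tag{S2}
$$

The operators $a$, $\hat p$, $b_m^\dagger$, and $h_m$ are eigenoperators of $\mathcal L_0$. Their eigenvalues are $-\Gamma/2$, $-\Gamma$, $-\kappa/2$, and $-(\kappa+\Gamma)/2$, respectively. It follows that

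$$
(\mathcal L_0+\mathcal V)S=-\frac\Gamma2S-W,\qquad W=\sum_{m,\,i\ne j}\mathcal G_m^{ij}\,b^\dagger_{im}h_{jm}.\tag{S3}
$$

For a vector of operators $X=(X_\mu)$, write $\|X\|_\rho^2=\sum_\mu\langle X_\mu^\dagger X_\mu\rangle$. For any matrix $T$ with scalar or operator entries, the Cauchy-Schwarz inequality gives

$$
\Big|\sum_{\mu,\mu'}\langle X_\mu^\dagger T_{\mu\mu'}X'_{\mu'}\rangle\Big|\le\|T\|\,\|X\|_\rho\|X'\|_\rho,\qquad\|TX\|_\rho\le\|T\|\,\|X\|_\rho .\tag{S4}
$$

The vectors $(h_{im})$ and $(b_{im})$ both have squared norm $n$. Hence $|\langle W\rangle|\le\Lambda n$, which is Eq. (6).

## Number of decay products

Let $N_e=\sum_i\langle\hat p_i\rangle$. Equation (S1) gives

$$
\dot n=\Gamma N_e-\kappa n+R,\qquad\dot N_e=-\Gamma N_e-R,\qquad R=2\sum_{m,\,i\ne j}\Gamma_m^{ij}\langle h^\dagger_{im}h_{jm}\rangle .\tag{S5}
$$

We bound the collective rate $R$ through the spectrum of the decay matrix, in the spirit of Ref. [13]. The off-diagonal part of $(\Gamma_m^{ij})$ is $(\mathcal G_m+\mathcal G_m^\dagger)/2$, whose norm is at most $\Lambda$. The full matrix is positive semidefinite and has diagonal entries $c_m\Gamma/2\le\Gamma/2$. Therefore

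$$
-\Gamma n\le R\le2\Lambda n .\tag{S6}
$$

Set $\epsilon=\Gamma/\kappa_*\le1/4$ and $y=N_e+\epsilon n$. Using $\epsilon\kappa=\Gamma+\epsilon(2\Lambda+\Gamma)$ and the lower bound on $R$,

$$
\dot y\le-(1-\epsilon)\Gamma N_e+\big[(1-\epsilon)\Gamma-\epsilon\kappa\big]n\le-(1-\epsilon)\Gamma y .
$$

Since $n(0)=0$, we obtain $N_e\le y\le N_0e^{-3\Gamma t/4}$. The upper bound on $R$ now gives

$$
\dot n\le\Gamma N_0e^{-3\Gamma t/4}-(\kappa_*+\Gamma)n,
$$

which integrates to Eq. (7).

Equations (6) and (7) imply $|\dot s|\le(\eta\Lambda\Gamma/\kappa_*)e^{-\Gamma t/4}$. Integration proves the first bound in Eq. (8). For $\kappa_*>4\eta\Lambda$, it keeps $|s-1|<1$ at all times. Then $|\arg s|\le\arcsin|s-1|\le(\pi/2)|s-1|$, which proves the second bound.

In the pulsed protocol, each pulse resets $n$ to zero and leaves $\langle S\rangle$ and $N_e$ unchanged. Between pulses $N_e+n$ is conserved, so $N_e\le N_0$ and $\dot n\le\Gamma N_0+2\Lambda n$. At a time $\tau'\le\tau$ after a pulse, $n\le\Gamma N_0\tau' e^{2\Lambda\tau}$. Inserting this into Eq. (6) gives Eq. (11).

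## Leading shift and remainder

We apply Eq. (S1) twice more. By Eq. (S2),

$$
\mathcal V(b^\dagger_{im}h_{jm})=\sum_{k\ne i}\mathcal G_m^{ik*}a_ih_{jm}h^\dagger_{km}+\sum_{m',\,k\ne j}\mathcal G_{m'}^{jk}\,h_{km'}b^\dagger_{im}Z_j^{mm'} .
$$

We separate $k=j$ in the first sum and $k=i$ in the second. With a prime denoting distinct $i,j,k$,

$$
\begin{aligned}
\mathcal VW={}&\sum_{m,i,j}a_i\Big[(\mathcal G_m^{ij})^2Z_j^{mm}+|\mathcal G_m^{ij}|^2\hat p_j\Big]\\
&+\sum_m{\sum_{i,j,k}}'\mathcal G_m^{ij}\mathcal G_m^{ik*}\,h^\dagger_{km}a_ih_{jm}
+\sum_{m,m'}{\sum_{i,j,k}}'\mathcal G_m^{ij}\mathcal G_{m'}^{jk}\,b^\dagger_{im}Z_j^{mm'}h_{km'} .
\end{aligned}\tag{S7}
$$

For $\kappa=0$ and the standard state, this gives $\dot s(0)=0$ and $\ddot s(0)=-\sin^2(\theta/2)\bar w$, which is Eq. (5).

Define

$$
Y=\sum_{i,j}w_{ij}a_i\hat p_j,\qquad f_{im}=\sum_j\mathcal G_m^{ij}h_{jm},\qquad u_{im}=\sum_j\mathcal G_m^{ij*}b_{jm}.
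$$

Both $\|f\|_\rho$ and $\|u\|_\rho$ are at most $\Lambda\sqrt n$. Completing the primed sums in Eq. (S7),

$$
\begin{aligned}
\mathcal VW-Y={}&\sum_{m,i}f_{im}^\dagger a_if_{im}+\sum_{m,m',j}u_{jm}^\dagger Z_j^{mm'}f_{jm'}\\
&-\sum_{m,i,j}\Big[(\mathcal G_m^{ij})^2+|\mathcal G_m^{ij}|^2\Big]a_i\hat n_{jm}
-\sum_{m,m',i,j}\mathcal G_m^{ij}\mathcal G_{m'}^{ij}\,b^\dagger_{im}Z_j^{mm'}h_{im'} .
\end{aligned}
$$

The block matrix $(Z^{mm'})$ is a projector minus a swap acting on an orthogonal subspace, so its norm is one. Also, $\sum_j|\mathcal G_m^{ij}|^2\le\Lambda^2$. By Eq. (S4), the means of the four terms are bounded by $\Lambda^2n$, $\Lambda^2n$, $2\Lambda^2n$, and $\Lambda^2n$, in that order. Thus

$$
\Big|\frac{d\langle W\rangle}{dt}+\Big(\kappa+\frac\Gamma2\Big)\langle W\rangle-\langle Y\rangle\Big|\le5\Lambda^2n .\tag{S8}
$$

Next, because $h_m\hat p=h_ma=ah_m^\dagger=0$,

$$
\mathcal V(a_i\hat p_j)=-\sum_{m,\,k\ne i,j}\Big(\mathcal G_m^{ik}b_{im}^\dagger\hat p_jh_{km}+\mathcal G_m^{jk}h^\dagger_{jm}a_ih_{km}+\mathcal G_m^{jk*}h^\dagger_{km}a_ih_{jm}\Big).
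$$

Let $P_i=\sum_jw_{ij}\hat p_j$ and $A_i=\sum_jw_{ij}a_j$, whose norms are at most $w_{\max}$. We complete the sums using $\hat ph_m=h_m$, $ah_m=0$, and $h_m^\dagger a=b_m^\dagger$:

$$
\mathcal VY=-\sum_{m,i}\Big(b^\dagger_{im}P_if_{im}+h^\dagger_{im}A_if_{im}+f^\dagger_{im}A_ih_{im}\Big)+2\sum_{m,\,i\neq j}\Gamma_m^{ij}w_{ij}\,b^\dagger_{im}h_{jm}.
$$

Each of the first three terms has a mean bounded by $\Lambda w_{\max}n$. The matrix in the last term has absolute row and column sums at most $2\Lambda w_{\max}$, which also bounds its norm. Hence

$$
\Big|\frac{d\langle Y\rangle}{dt}+\frac{3\Gamma}2\langle Y\rangle\Big|\le5\Lambda w_{\max}n .\tag{S9}
$$

Write $\tilde W=e^{\Gamma t/2}\langle W\rangle$ and $\tilde Y=e^{\Gamma t/2}\langle Y\rangle$. By Eq. (7), $e^{\Gamma t/2}n\le\Gamma N_0/\kappa_*$. Equation (S9) then gives

$$
\big|\tilde Y-e^{-\Gamma t}\langle Y\rangle_0\big|\le5\Lambda w_{\max}N_0/\kappa_* .
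$$

Substituting into Eq. (S8),

$$
\Big|\frac{d\tilde W}{dt}+\kappa\tilde W-e^{-\Gamma t}\langle Y\rangle_0\Big|\le\frac{5\Lambda(\Lambda\Gamma+w_{\max})N_0}{\kappa_*}.
$$

We integrate this with $\tilde W(0)=0$, and then integrate $\dot s=-\tilde W/\langle S\rangle_0$. The result is

$$
\Big|s(t)-1+\frac{\langle Y\rangle_0}{\langle S\rangle_0}\Phi(t)\Big|\le\frac{5\eta\Lambda(\Lambda\Gamma+w_{\max})}{\kappa\kappa_*}\,t .\tag{S10}
$$

For the standard state, $\langle Y\rangle_0/\langle S\rangle_0=\sin^2(\theta/2)\bar w$, which proves Eq. (9). Equation (10) follows from $\Phi=(1-e^{-\Gamma t})/(\kappa\Gamma)+O(\kappa^{-2})$.

## Few-atom observables

Let $\hat n_i=\sum_m\hat n_{im}$ and $n_{\max}=\max_i\langle\hat n_i\rangle$. Equations (S1) and (S4) give

$$
\frac{d\langle\hat n_i\rangle}{dt}\le\Gamma-\kappa\langle\hat n_i\rangle+2Jn_{\max}.
$$

Applying this to the largest component shows that $n_{\max}\le\Gamma/(\kappa-2J)$ at all times.

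The operator $O_{t'}=e^{\mathcal L_0t'}O$ acts on the same $K$ atoms as $O$, and its norm is at most $\|O\|$. It also commutes with every $\hat n_i$, because $\mathcal L_0$ is invariant under the rotations $e^{i\varphi\hat n_i}$. Duhamel's formula reads

$$
\langle O\rangle_t-\langle O\rangle_t^{\rm ind}=\int_0^t\langle\mathcal VO_{t-t'}\rangle_{t'}\,dt' .
$$

Since $h_{im}^\dagger=\hat n_ih_{im}^\dagger$ and $h_{jm}=h_{jm}\hat n_j$, for $i\ne j$ we have

$$
h_{jm}[O_{t'},h^\dagger_{im}]=\hat n_i\,h_{jm}[O_{t'},h^\dagger_{im}]\,\hat n_j .
$$

The mean of this operator is bounded by $2\|O\|n_{\max}$, and it vanishes unless $i$ is one of the $K$ atoms. The second term of Eq. (S1) is treated in the same way. The integrand is therefore bounded by $4KJ\|O\|n_{\max}$, which proves Eq. (12).

## Arbitrary magnetic fields

Let $D_{iq}$ be the full lowering operator of atom $i$ for polarization $q$, that is, the CGC-weighted sum of $|g_{n-q}\rangle\langle e_n|_i$. In the full model [6], the interaction terms have the forms

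$$
D^\dagger_{jq'}[O,D_{iq}]\qquad\text{and}\qquad[D^\dagger_{iq},O]D_{jq'},
$$

with coefficients bounded by $\|\mathbf G_{ij}\|$. The pump acts on every ground level except $g_\alpha$. Below, $C$ denotes constants that depend only on the number of sublevels.

Consider a product of transition operators on two different atoms, with all four levels in the $g$ and $e$ manifolds. Call it *damped* if at least one of these levels is pumped. A damped operator has zero initial mean. It is an eigenoperator of the pump and Zeeman terms, with an eigenvalue whose real part is at most $-\kappa/2$. The radiative terms map it to an operator of norm at most $CJ_0$. Its mean is therefore bounded by $CJ_0/\kappa$ at all times, whatever the field.

Let $d_{iq}=|g_\alpha\rangle\langle g_\alpha|_iD_{iq}$, which is proportional to $|g_\alpha\rangle\langle e_{\alpha+q}|_i$. Note that $\alpha+q\ne\beta$. Every term of $D_{iq}-d_{iq}$ contains a pumped level.

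Let $N_x$ be the operator that counts atoms in excited levels other than $e_\beta$. In its equation of motion, the interaction terms that involve $D-d$ are damped. They contribute at most $CNJ_0^2/\kappa$. Since $[N_x,d_{iq}]=-d_{iq}$, the remaining terms are

$$
-\Gamma N_x-2\sum_{i\ne j}\sum_{q,q'}\big(\mathbf e_q^*\cdot\operatorname{Im}\mathbf G_{ij}\cdot\mathbf e_{q'}\big)\,d^\dagger_{iq}d_{jq'} .
$$

This operator is negative semidefinite, because the full decay matrix is positive semidefinite and $\sum_{i,q}d_{iq}^\dagger d_{iq}\le N_x$. Hence $\langle N_x\rangle\le CNJ_0^2t/\kappa$.

Finally, $[D_q^\dagger,a]=0$ and $[a,D_q]=ad_q-D_qa$, where $D_qa$ contains a pumped level. The only undamped interaction terms in the equation for $a_i$ are thus $d^\dagger_{jq'}a_id_{iq}$. By Eq. (S4), their total contribution to $d\langle S\rangle/dt$ is at most $CJ_0\langle N_x\rangle$, regardless of the laser phases. In the frame rotating at the Zeeman frequency of the clock pair,

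$$
\Big|\frac{d\langle S\rangle}{dt}+\frac\Gamma2\langle S\rangle\Big|\le\frac{CNJ_0^2(1+J_0t)}{\kappa}.
$$

Integration gives Eq. (13).

## Protocols without a pump

*Conditioning on no decay.* Let $\Pi$ project onto states with no decay product. The jump terms of Eq. (1) always create a product, and the other terms conserve the number of products. Moreover, $h_{im}h^\dagger_{jm}\Pi=0$ for $i\ne j$. Therefore

$$
\Pi\rho(t)\Pi=e^{-\Gamma t\sum_i\hat p_i/2}\,\rho(0)\,e^{-\Gamma t\sum_i\hat p_i/2},
$$

exactly as for independent atoms. For the standard state, the trace is

$$
\big[1-\sin^2(\theta/2)(1-e^{-\Gamma t})\big]^N\ge e^{-N\Gamma t\sin^2(\theta/2)},
$$

by convexity of the exponential.

*Populated product levels.* We fix the state of Eq. (14) and expand $s$ in the evolution time. Let $z_m=p-\nu_m$, so that $\langle Z^{mm'}\rangle_0=\delta_{mm'}z_m$.

Derivatives of $s$ are generated by $\tilde{\mathcal L}=\mathcal L_0+\mathcal V+\Gamma/2$. At $\kappa=0$,

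$$
\tilde{\mathcal L}S=-W,\qquad\tilde{\mathcal L}^2S=-\mathcal VW,\qquad\tilde{\mathcal L}^3S=-(\mathcal L_0+\Gamma/2)\mathcal VW+\mathcal V^3S .
$$

Each term of $W$, and each three-atom term of Eq. (S7), contains a lone factor $h$ on some atom. Its initial mean vanishes, also after $\mathcal L_0$ is applied. For the two-atom terms we use $\mathcal L_0Z^{mm}=-(1+c_m)\Gamma\hat p$. The cubic Taylor polynomial of $s$ then has the imaginary part

$$
-\frac1N\sum_{m,i,j}\operatorname{Im}\big[(\mathcal G_m^{ij})^2\big]\Big[\frac{z_mt^2}{2}-\frac{(1+c_m)\Gamma p\,t^3}{6}\Big]+\frac{t^3}{6}\operatorname{Im}\frac{\langle\mathcal V^3S\rangle_0}{\langle S\rangle_0}.\tag{S11}
$$

The first term vanishes by the choice of $\nu_m$ in Eq. (14).

For the second term, associate with each application of $\mathcal V$ in $\mathcal V^3a_i$ an edge between two atoms. An atom met by an odd number of edges carries a coherence between a product level and a clock level, which has zero mean. Three edges with all degrees even must form a triangle $i,j,k$.

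The edge $jk$ takes a commutator on one of its ends, say $j$. The result vanishes unless the edge $ij$ has already placed an $h$ or an $h^\dagger$ there. Atom $j$ thus ends with zero or $\pm Z_j^{mm'}$. Every surviving term therefore carries a factor $z_m$, and $0\le z_m\le\Gamma t$.

It remains to count norms. The map $\mathcal V$ sends a $K$-atom operator of unit norm to a sum of operators on at most $K+1$ atoms, with total norm at most $4KJ$. For $\tilde{\mathcal L}$, the corresponding bound is $4K(J+\Gamma)$. Consequently,

$$
|\langle\mathcal V^3a_i\rangle_0|\le3!\,(4J)^3\,\Gamma t,\qquad\|\tilde{\mathcal L}^4a_i\|\le4!\,[4(J+\Gamma)]^4 .
$$

The first estimate bounds the remaining term of Eq. (S11). The second bounds the Taylor remainder by $e^{\Gamma t/2}[4(J+\Gamma)t]^4/|\langle a_i\rangle_0|$. Together they prove the inequality in Eq. (15). Since $\operatorname{Re}s=1+O(t^2)$, it follows that $\delta=O(t^3)$. The sum over $i$ played no role, so the same argument covers each local shift.

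## Bounds for a cubic lattice

The modulus of the bracket in Eq. (2) is a convex function of $|\hat{\mathbf r}_{ij}\cdot\mathbf e_q|^2\in[0,1]$. Its values at the endpoints are $\sqrt{x^4-x^2+1}$ and $2\sqrt{1+x^2}$, both at most $x^2$ when $x\ge2.2$. For the spacing $d=7\lambda/12$, we have $x\ge7\pi/6$, and so

$$
|\mathcal G_m^{ij}|\le c_m\,\frac{9\Gamma}{14\pi}\,\frac d{r_{ij}} .
$$

The $\ell$th cubic shell around a site contains $24\ell^2+2$ sites, each at a distance of at least $\ell d$. For $N\le(2L+1)^3$, filling the first $L$ shells therefore gives upper bounds for any arrangement:

$$
\Lambda\le J\le\frac{9\Gamma}{14\pi}\sum_{\ell=1}^L\frac{24\ell^2+2}{\ell},\qquad
\max\Big(|Q|,\frac{w_{\max}}2\Big)\le\Big(\frac{9\Gamma}{14\pi}\Big)^2\sum_{\ell=1}^L\frac{24\ell^2+2}{\ell^2}.
$$

In particular, at fixed $\theta$, the threshold on $\kappa$ for Eq. (8) grows no faster than $N^{2/3}\Gamma$. For $L=10$, the sums give $\Lambda<272\,\Gamma$, $|Q|<10.2\,\Gamma^2$, and $w_{\max}<20.4\,\Gamma^2$.

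At $\theta=\pi/2$ we have $\eta=1$. Using $|\arg s|\le|\operatorname{Im}s|/\operatorname{Re}s$ together with Eqs. (8) and (9),

$$
2\pi|\delta(t)|\le\frac{1}{1-4\Lambda/\kappa_*}\left[\frac{|Q|}{2\kappa}+\frac{5\Lambda(\Lambda\Gamma+w_{\max})}{\kappa_*^2}\right].
$$

For $\kappa=10^3\,{\rm s}^{-1}$ and $\Gamma=2\pi\times1.35$ mHz, we have $\kappa_*>995\,{\rm s}^{-1}$. The two terms in the bracket are below $4.33\times10^{-5}\,\Gamma$ and $2.90\times10^{-5}\,\Gamma$, and the prefactor is below $1.01$. Hence $|\delta|<7.31\times10^{-5}\times1.35\ {\rm mHz}<0.1\ \mu$Hz, which is Eq. (16).
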